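# Voronoi cells of many points in random split trees: one winner, coexistence and shattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drewitz, Heydenreich and Mailler proved that, among the Voronoi cells of a fixed number $k$ of uniform vertices in an $n$-vertex random split tree, one cell contains almost every vertex. We treat all $2\le k\le n$ and find three phases. One cell contains almost every vertex if and only if $k=n^{o(1)}$. If $k=n^{\beta+o(1)}$ with $0<\beta<\beta_c$, the mass is shared in the limit by infinitely many macroscopic cells. If $\beta\ge\beta_c$, no cell is macroscopic. The exponent $\beta_c\in(0,1)$ is explicit, and equals $0.1112\ldots$ for the random recursive tree. We also obtain limit laws for the cell sizes in the first two phases.

## 1. Introduction

### 1.1 The model

We use the split trees of Devroye [7] and Janson [10], in the form studied in [8]. Let $2\le m\le\infty$ and let $Y=(Y_i)$ be a random probability vector with $m$ coordinates. Give every finite word $u$ on $m$ letters an independent copy $Y(u)$, and put
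$$M_\varnothing=1,\qquad M_{ui}=M_uY_i(u).$$
Words with $M_u=0$ are discarded. Infinite words are called *rays*. Let $M$ be the probability measure on rays that gives mass $M_u$ to the rays through $u$.

Given $M$, sample independent rays with law $M$. Start from the empty tree $\tau_0$, and obtain $\tau_n$ by adding the first vertex of the $n$th ray that is not in $\tau_{n-1}$. The edge from $u$ to its parent has length $L_u$. The $L_u$ are i.i.d. copies of a variable $L>0$, independent of everything else, and they define a metric $d$. The split vectors and edge lengths form the *environment*.

Choose $k=k(n)\in[2,n]$ independent uniform vertices $U_1,\dots,U_k$ of $\tau_n$, called *sources*. Each vertex belongs to the cell of its nearest source, with ties going to the smallest index. Let $V_1\ge V_2\ge\cdots$ be the cell sizes, padded with zeros.

Let $X$ equal $-\log Y_i$ with conditional probability $Y_i$, and set
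$$\mu=\mathbb EX,\quad \sigma^2=\operatorname{Var}X,\quad \nu=\mathbb EL,\quad \psi(\theta)=\mathbb E\sum_iY_i^\theta,\quad \phi(\lambda)=\mathbb Ee^{-\lambda L}.$$

### 1.2 Previous results

For uniform random trees and fixed $k$, the vector of relative cell sizes is asymptotically uniform on the simplex [1].

For split trees, the best result I know is that of Drewitz, Heydenreich and Mailler [8]. They take $k$ **fixed**, $\sigma^2<\infty$, and $L$ either of finite variance or with a regularly varying tail of index in $(1,2)$. They show that one cell takes almost everything. In the finite-variance case, $(\log n)^{-1/2}(\log(V_j/n))_{2\le j\le k}$ converges to the vector of differences $(\Psi_{(1)}-\Psi_{(j)})_j$ of the order statistics of $k$ i.i.d. Gaussians. They also give a stable analogue and treat sources with unequal speeds. I know of no earlier result for split trees with $k\to\infty$.

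### 1.3 New results

We assume throughout:

* **(H1)** $\mu>0$, $\nu<\infty$, and $X$ and $L$ are not both a.s. constant.
* **(H2)** For some $\theta_*\in(0,1)$, we have $\mathbb E(\sum_iY_i^{\theta_*})^2<\infty$ and $\psi(\theta_*)\phi(\mu\theta_*/\nu)>1$.

Given (H1), condition (H2) holds for **every split tree of finite arity**. Indeed, $\psi(\theta)\phi(\mu\theta/\nu)\to\mathbb E\#\{i:Y_i>0\}>1$ as $\theta\downarrow0$.

It also holds for every $\mathrm{GEM}(\alpha,\vartheta)$ split vector with $0\le\alpha<1$, which covers recursive and preferential attachment trees [10]. In that case $e^{-X}$ is $\mathrm{Beta}(1-\alpha,\vartheta+\alpha)$, so $\psi(\theta)\uparrow\infty$ as $\theta\downarrow\alpha$. Stick-breaking gives $\mathbb EY_i^{2\theta}=O(i^{-2\theta/\alpha})$, with geometric decay if $\alpha=0$. By Minkowski's inequality the second moment in (H2) is then finite for all $\theta_*>\alpha$.

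Define $\lambda_*$ by $\psi(\theta_*)\phi(\lambda_*)=1$. For $0\le\lambda\le\lambda_*$, define $\theta(\lambda)\in[\theta_*,1]$ by $\psi(\theta(\lambda))\phi(\lambda)=1$. For $\lambda<\lambda_*$ put
$$a(\lambda)=-\theta'(\lambda),\qquad I(\lambda)=1-\theta(\lambda)-\lambda a(\lambda).$$
The function $I$ is continuous and strictly increasing, with $I(0)=0$ (see Section 2). The function $\theta$ decreases, and (H2) gives $\lambda_*>\mu\theta_*/\nu$. So there is a unique $\lambda_c\in(0,\lambda_*)$ with
$$\mu\,\theta(\lambda_c)=\nu\lambda_c .$$
The critical exponent is
$$\beta_c=I(\lambda_c)\in(0,1).$$

We write "whp" for "with probability tending to one".

**Theorem 1 (phase diagram).** *Suppose $\log k/\log n\to\beta\in[0,1]$.*

1. *If $\beta=0$, then $V_1/n\to1$ in probability.*
2. *If $0<\beta<\beta_c$, then $(V_j/n)_{j\ge1}$ is tight in $\ell^1$. Every limit $(P_j)$ a.s. satisfies $\sum_jP_j=1$ and $P_j>0$ for all $j$.*
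3. *If $\beta=\beta_c$, then $V_1/n\to0$ in probability.*
4. *If $\beta>\beta_c$, there is $c>0$ such that $V_1\le n^{1-c}$ whp.*

Passing to subsequences shows that, for an arbitrary sequence $k(n)$, **$V_1/n\to1$ in probability if and only if $k=n^{o(1)}$.** For the graph distance the critical values are as follows.

| Tree | $\theta(\lambda)$ | Equation for $\lambda_c$ | $\beta_c$ |
|---|---|---|---|
| binary search | $2e^{-\lambda}-1$ | $e^{-\lambda}=\lambda+\frac12$ | $1-3\lambda_c-2\lambda_c^2\approx0.0595$ |
| random recursive | $e^{-\lambda}$ | $e^{-\lambda}=\lambda$ | $1-\lambda_c-\lambda_c^2\approx0.1112$ |
| preferential attachment | $(1+e^{-\lambda})/2$ | $e^{-\lambda}=\lambda-1$ | $1-\lambda_c^2/2\approx0.1828$ |

The next theorem continues the limit law of [8] through the whole first phase. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate-one Poisson process on $(0,\infty)$.

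**Theorem 2 (the losing cells).** *Suppose $k\to\infty$, $k=n^{o(1)}$, and $\mathbb Ee^{cL}<\infty$ for some $c>0$. Then, in finite-dimensional distributions,*
$$\Big(\sqrt{\tfrac{\log k}{\log n}}\,\log\frac{V_j}{n}\Big)_{j\ge2}\Rightarrow\Big(-\kappa\log\frac{\Gamma_j}{\Gamma_1}\Big)_{j\ge2},\qquad \kappa=\sqrt{\frac18\Big(\frac{\sigma^2}{\mu}+\frac{\mu\operatorname{Var}L}{\nu^2}\Big)}.$$

No polynomial moment can replace the exponential moment here (Section 5.3).

For the second phase, let $I(\lambda)=\beta$ and put $R_u=d(\varnothing,u)$. Write $|u|$ for the generation of $u$, $\preceq$ for the ancestor relation, and $\wedge$ for the last common ancestor. Let $W_\lambda$ be the measure on rays that gives the rays through $u$ the mass
$$W_\lambda[u]=\lim_{h\to\infty}\sum_{|v|=h,\ v\succeq u}M_v^{\theta(\lambda)}e^{-\lambda R_v}.$$

Given the environment and a nondecreasing function $H$, let $(\xi_j,x_j,t_j)_{j\ge1}$ be a Poisson process on $\{\text{rays}\}\times\mathbb R\times[0,1]$ with intensity $W_\lambda\otimes dH\otimes dt$. Let $\mathcal C_j$ be the set of rays $\eta$ for which $j$ minimises $x_j-2R_{\eta\wedge\xi_j}$, with ties going to the smallest $t_j$. Let $\mathbf P(\lambda,H)$ be the decreasing rearrangement of $(M(\mathcal C_j))_j$.

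Finally, let $\mathbb G\subseteq\mathbb R^2$ be the closed group generated by the support of $(X,L)$. If $X$ has a density, then $\mathbb G$ is $\mathbb R^2$ or, after rescaling $L$, $\mathbb R\times\mathbb Z$.

**Theorem 3 (the coexisting cells).** *Suppose $\log k/\log n\to\beta=I(\lambda)\in(0,\beta_c)$.*

* *If $\mathbb G=\mathbb R^2$, then $(V_j/n)_j\Rightarrow\mathbf P(\lambda,H)$ in $\ell^1$, with $H(x)=e^{\lambda x}$.*
* *If $\mathbb G=\mathbb R\times\mathbb Z$, there is a deterministic bounded sequence $c_n$, defined in Section 6, whose limit points lie in $[1,e^\lambda]$. Along any subsequence with $c_n\to c$, the same convergence holds with $H(x)=ce^{\lambda\lfloor x\rfloor}$.*

I do not determine the best exponent $c$ in Theorem 1(4), and I do not treat unequal speeds.

### 1.4 Mechanism and sources of ideas

Here is the heuristic reason for the threshold. Let $r$ be the distance from the root to its nearest source. A tree with $ne^{-y}$ vertices, and the same density of sources, has about $e^{\lambda x-\theta y}$ sources within distance $r+x$ of its root. The generation-$j$ ancestor of a typical vertex lies at distance about $\nu j$ from the root and has about $ne^{-\mu j}$ descendants. So about $e^{(\lambda\nu-\theta\mu)j}$ of its descendant sources reach it before any source arriving through the root. This exponent changes sign at $\lambda_c$.

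The proofs use only textbook results, but several ideas come from elsewhere.

* $W_\lambda$ is the classical cascade measure of [2, 12].
* The partition in Theorem 3 is an analogue of the ideal Poisson–Voronoi tessellations of [5, 6]. Those are local limits in a fixed infinite space. Here we must also decide whether the local limit accounts for the mass of a finite tree.
* The exchangeability argument in Lemma 1 adapts Neveu's proof [13] of the Chung–Erdős ratio limit theorem [4].
* Lemma 5 is a weak form of the profile limit theorems known for particular trees [3, 9, 11].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. For $z\in\mathbb R^2$, put $|z|=|z_1|+|z_2|$. Write $u|_j$ for the generation-$j$ ancestor of $u$, and put $S_u=-\log M_u$ and $\zeta_u=(S_u,R_u)$. Fix $\lambda_1\in(\lambda_c,\lambda_*)$. From now on $\lambda\in[0,\lambda_1]$, $\theta=\theta(\lambda)$ and $a=a(\lambda)$.

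**The tilted walk.** Let $\mathbb P_\lambda$ be the law of $(X,L)$ tilted by the density $e^{(1-\theta)X-\lambda L}$. The coordinates remain independent and the support is unchanged. Under $\mathbb P_\lambda$, let $\zeta_j=(S_j,R_j)$, $j\ge0$, be the random walk with these steps, started at $0$. With $A_u=M_u^\theta e^{-\lambda R_u}$, induction gives the many-to-one formula
$$\mathbb E\sum_{|u|=j}A_u\,f(\zeta_{u|_1},\dots,\zeta_u)=\mathbb E_\lambda f(\zeta_1,\dots,\zeta_j).\tag{1}$$

Differentiating $\psi(\theta)\phi(\lambda)=1$ gives
$$a=\frac{\mathbb E_\lambda L}{\mathbb E_\lambda X},\qquad \theta''=\frac{\operatorname{Var}_\lambda(L-aX)}{\mathbb E_\lambda X}>0,\qquad I'=\lambda\theta''.\tag{2}$$
The last two identities hold for $\lambda>0$, and also at $0$ if $\mathbb EL^2<\infty$. By convexity, $1-\theta\le\lambda\nu/\mu$. The variable $X$ has an exponential moment uniformly in $\lambda$, since $\mathbb E_\lambda e^{(\theta(\lambda_1)-\theta_*)X}\le\psi(\theta_*)$.

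**The cascade.** We have $\mathbb E\sum_{|u|=h}A_u^2=\chi^h$, where $\chi=\psi(2\theta)\phi(2\lambda)<1$. By (H2), the mean-one martingale $\sum_{|u|=h}A_u$ has increments of variance $O(\chi^h)$. It therefore converges a.s. and in $L^2$ to a limit $W$.

Thus $W_\lambda[u]=A_uW^u$, where $W^u$ is the copy of $W$ built below $u$. Fatou's lemma and equality of means give $W_\lambda[u]=\sum_iW_\lambda[ui]$, so $W_\lambda$ is a measure. It has no atoms, because $\mathbb E\sum_{|u|=h}W_\lambda[u]^2\to0$. Note that $W_0=M$.

The number $\mathbb P(W=0)<1$ is a fixed point of the generating function of $\#\{i:Y_i>0\}$. This count is at least $1$ and is not a.s. equal to $1$. Hence $W>0$ a.s.

**Heights and subtree sizes.** Two of the rays share their generation-$j$ vertex with probability $\mathbb E\sum_{|u|=j}M_u^2=\psi(2)^j$, and $\psi(2)<1$. Hence
$$\mathbb P(\operatorname{height}(\tau_n)>j)\le \tbinom n2\psi(2)^j.\tag{3}$$

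Let $N_u$ be the size of the subtree of $\tau_n$ at $u$. Given $M$, the number of the first $n$ rays that pass through $u$ is $\mathrm{Bin}(n,M_u)$, and it lies between $N_u$ and $N_u+|u|$. So $N_u/n\to M_u$ a.s., and
$$\mathbb E\max_{|u|=j}N_u^2\le n+n^2\psi(2)^j.\tag{4}$$
Whp, all words with $M_u\ge1/n$ have generation at most $C\log n$, and each generation has at most $n$ of them. Chernoff's inequality and a union bound now show that, for each $\delta>0$, whp
$$|N_u-nM_u|\le(nM_u)^{2/3}\quad\text{for all }u\text{ with }nM_u\ge n^\delta.\tag{5}$$

**Continuous time.** Take i.i.d. standard exponentials $\mathcal E_u$, and put
$$T_u=\sum_{w\preceq u}\mathcal E_w/M_w,\qquad \tau(t)=\{u:T_u\le t\}.$$
Each vertex $u$ adjacent to the current tree is added at rate $M_u$, and these rates sum to one. We can therefore take $(\tau_n)$ to be the jump chain of $\tau(\cdot)$. The jump times form an independent rate-one Poisson process.

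Let $\mathcal F_h$ be generated by $Y(w),\mathcal E_w$ for $|w|<h$ and by $L_w$ for $|w|\le h$. If $|u|=h$ and $u^-$ is the parent of $u$, then the subtree of $\tau(t)$ at $u$ is
$$\tau^u\big(M_u(t-T_{u^-})\big)\subseteq\tau^u(M_ut).\tag{6}$$
Here the $\tau^u$, $|u|=h$, are i.i.d. copies of the weighted tree process, independent of $\mathcal F_h$. We set $T_{\varnothing^-}=0$.

For $s,r\in\mathbb R$ define
$$Z(t,r)=\#\{v\in\tau(t):R_v\le r\},\qquad F(s,r)=\mathbb EZ(e^s,r),\qquad G_\lambda(s,r)=e^{-\theta s-\lambda r}F(s,r).$$
We write $Z^u$ for the same count in $\tau^u$, and $G$ for $G_\lambda$ when $\lambda$ is clear.

The function $F$ is nondecreasing in both variables. The derivative of $\mathbb EZ(t,r)$ in $t$ is the probability that the first vertex outside $\tau(t)$ on an independent $M$-ray lies within distance $r$ of the root. This probability is nonincreasing in $t$, so **$e^{-s}F(s,r)$ is nonincreasing in $s$**. With $Q_b=[0,b]\times[-b,0]$ and $c_0=1+\nu/\mu$, it follows that
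$$G(q+z)\le e^{c_0\lambda b}G(q)\qquad(q\in\mathbb R^2,\ z\in Q_b).\tag{7}$$

Finally, the identity $\mathbb E[\Pi f(\Pi)]=t\,\mathbb Ef(\Pi+1)$ for $\Pi\sim\mathrm{Poisson}(t)$ gives
$$\mathbb E\big[|\tau(t)|\,Z(t,r)\big]\le t\,(\mathbb EZ(t,r)+1).\tag{8}$$

## 3. Expected volumes of balls

**Lemma 1.** *There are $C,c>0$, independent of $\lambda$, such that $G\le C$ on $\mathbb R^2$ and*
$$\mathbb E_\lambda|G(q-\zeta_h)-G(q)|\le2\varepsilon G(q)+Ce^{-c\varepsilon^2s/h}$$
*for all $q=(s,r)$ with $s\ge0$, all $h\ge1$ and all $\varepsilon\in(0,1)$.*

*Proof.* Take standard exponentials $\mathcal E_0,\mathcal E_1,\dots$ independent of each other and of the walk. For $j\ge h\ge0$ put
$$T_{h,j}=\sum_{i=h}^je^{S_i}\mathcal E_i,\qquad \pi_{h,j}=e^{S_j-s}\,\mathbb P(T_{h,j}\le e^s\mid\zeta),$$
and let $T_{h,h-1}=0$. An exponential variable $E$ satisfies $\mathbb E\min(E,x)=\mathbb EE\cdot\mathbb P(E\le x)$ for $x\ge0$. Hence
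$$\pi_{h,j}=e^{-s}\,\mathbb E\big[\min(T_{h,j},e^s)-\min(T_{h,j-1},e^s)\mid\zeta\big],\qquad \sum_{j\ge h}\pi_{h,j}=1.\tag{9}$$
Define
$$f_j=e^{(1-\theta)(s-S_j)-\lambda(r-R_j)}\mathbf 1\{R_j\le r\},\qquad \Phi_h=\sum_{j\ge h}\pi_{h,j}f_j.$$
By (1), $G(q)=\mathbb E_\lambda\Phi_0$. Let $\mathcal G_h$ be generated by the first $h$ steps. Applying the same identity to the shifted walk gives $\mathbb E_\lambda[\Phi_h\mid\mathcal G_h]=G(q-\zeta_h)$.

For every real $s$,
$$\Phi_h\le1+\sum_{j:S_j\le s}e^{-\theta_*(s-S_j)}.$$
There is $c>0$ with $\mathbb P_\lambda(X>c)>c$ for all $\lambda$. So the number of visits of $(S_j)$ to a unit interval has uniformly bounded second moment. Minkowski's inequality gives $\|\Phi_h\|_2\le C$, and in particular $G\le C$.

Next,
$$\Phi_h-\Phi_0=\sum_{j\ge h}(\pi_{h,j}-\pi_{0,j})f_j-\sum_{j<h}\pi_{0,j}f_j.$$
Both sums lie in $[0,he^{-\theta(s-S_h)}]$. For the second, use $\pi_{0,j}f_j\le e^{-\theta(s-S_j)}$. In the first, $f_j\le e^{(1-\theta)(s-S_h)}$, and the coefficients are nonnegative with total $\sum_{j<h}\pi_{0,j}\le he^{S_h-s}$.

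Let $J=\lfloor\delta s\rfloor$, with $\delta>0$ so small that $\mathbb P_\lambda(S_J>s/2)\le e^{-cs}$ for all $\lambda$. The preceding bounds and Cauchy–Schwarz give
$$\|\Phi_h-\Phi_0\|_1\le Ce^{-cs}\qquad(h\le J).\tag{10}$$
If $h>J$, then $s/h<1/\delta$ and the lemma follows from $G\le C$. Assume $h\le J$, and put $b=\lfloor J/h\rfloor\ge\delta s/(2h)$.

The variable $\Phi_J$ is symmetric in the first $J$ steps. For $B\in\mathcal G_h$, let $\bar B$ be the fraction of the first $b$ blocks of $h$ steps on which the corresponding event occurs. Symmetry, Cauchy–Schwarz and Hoeffding's inequality give
$$\mathbb E_\lambda[\Phi_J(\mathbf 1_B-\mathbb P_\lambda(B))]=\mathbb E_\lambda[\Phi_J(\bar B-\mathbb P_\lambda(B))]\le\varepsilon\,\mathbb E_\lambda\Phi_J+Ce^{-\varepsilon^2b}.$$
For $B=\{\mathbb E_\lambda[\Phi_J\mid\mathcal G_h]>\mathbb E_\lambda\Phi_J\}$, the left side equals $\frac12\|\mathbb E_\lambda[\Phi_J\mid\mathcal G_h]-\mathbb E_\lambda\Phi_J\|_1$. Now use (10). ∎

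Let $\zeta'$ be an independent copy of the walk.

**Lemma 2.** *For $\pi,\delta\in(0,1)$ there are $C,c>0$, independent of $\lambda$, with the following property. If $h,h'\ge1$ and*
$$\mathbb P_\lambda(z+\zeta_h-\zeta'_{h'}\in Q_b)\ge\pi,\tag{11}$$
*then, for all $q=(s,r)$ with $s\ge2|z_1|$,*
$$G(q+z)\le(1+\delta)e^{c_0\lambda b}\big(G(q)+Ce^{-cs/\max(h,h')}\big).$$

*Proof.* Use Lemma 1 with $\varepsilon=\pi\delta/18$, and Markov's inequality. With $E=Ce^{-cs/\max(h,h')}$, each of the inequalities
$$G(q-\zeta_h)\le(1+\delta/3)G(q)+E,\qquad G(q+z-\zeta'_{h'})\ge(1-\delta/3)G(q+z)-E$$
fails with probability at most $\pi/3$. So some outcome satisfies both of them and the event in (11). For that outcome, (7) gives $G(q+z-\zeta'_{h'})\le e^{c_0\lambda b}G(q-\zeta_h)$. Combine the three inequalities. ∎

Call a sequence $q_n=(s_n,\rho_n)$ **$\lambda$-regular** if $s_n\to\infty$ and $G_\lambda(q_n)\ge e^{-o(s_n)}$.

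**Lemma 3.** *Fix $\lambda$. There is $C$ such that every $\lambda$-regular sequence has the following properties.*

*(a) For each $\varepsilon>0$ and all large $n$, we have $G(q_n+z)\le Ce^{\varepsilon|z|}G(q_n)$ for all $z\in\mathbb R^2$.*

*(b) If $z_n=o(s_n)$, then $q_n+z_n$ is $\lambda$-regular. For each $\varepsilon>0$ and all large $n$, $G(q_n+z_n)\ge C^{-1}e^{-\varepsilon|z_n|}G(q_n)$.*

*(c) If $\lambda=0$, then $G(q_n+z)/G(q_n)\to1$ for each $z\in\mathbb R^2$. If $\mathbb G$ is $\mathbb R^2$ or $\mathbb R\times\mathbb Z$, this holds for every $\lambda$ and each $z\in\mathbb G$.*

*Proof.* The union over $h,h'\ge1$ of the supports of $\zeta_h-\zeta'_{h'}$ is dense in $\mathbb G$. By (H1) and independence, the support of $(X,L)$ contains two linearly independent vectors. So there is $b_0$ such that every translate of $\mathbb G$ meets the interior of $Q_{b_0}$.

Thus, for each $z$, some $z+\zeta_h-\zeta'_{h'}$ lies in this interior with positive probability. That probability is lower semicontinuous in $z$. Put $C_0=2e^{c_0\lambda b_0}$. By compactness and Lemma 2, for every $B$ there is $\gamma_B>0$ such that
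$$G(q+z)\le C_0(G(q)+e^{-\gamma_Bs})\qquad(|z|\le B,\ s\text{ large}).$$

Take $B=\log(2C_0)/\varepsilon$. For $|z|\le s/2$, iterate this bound $\lceil|z|/B\rceil$ times along the segment from $q$ to $q+z$. For $|z|>s/2$, use that $G$ is bounded. We obtain $\gamma>0$, depending on $\varepsilon$, and $C$, not depending on $\varepsilon$, such that
$$G(q+z)\le Ce^{\varepsilon|z|}(G(q)+e^{-\gamma s})\qquad(z\in\mathbb R^2,\ s\text{ large}).$$
This gives (a). Applying it with $q=q_n+z_n$ and $z=-z_n$ gives (b).

If $\lambda=0$, the factor $e^{c_0\lambda b_0}$ in Lemma 2 equals one. In the other cases of (c), for every $b>0$ condition (11) holds for some $h,h',\pi$. Either way $\limsup G(q_n+z)/G(q_n)\le1$. The same bound for $q_n+z$ and $-z$ proves (c). ∎

**Lemma 4.** *Let $\lambda$ range over a set on which $\mathbb E_\lambda L^2$ is bounded. There are $B,C$ such that, for all these $\lambda$ and all large $s$,*
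$$G(s,as+B\sqrt s)\ge\tfrac14e^{-C\lambda\sqrt s}.$$

*Proof.* Let $j_\pm=\lfloor s/\mathbb E_\lambda X\pm B_0\sqrt s\rfloor$. By Chebyshev's inequality, we can choose $B_0$ and then $B$ so that, with probability at least $1/2$,
$$\sqrt s\le\pm(S_{j_\pm}-s)\le B\sqrt s,\qquad |R_{j_\pm}-as|\le B\sqrt s.$$
On this event $\sum_{j\le j_-}\pi_{0,j}\le(j_-+1)e^{-\sqrt s}$, while (9) gives $\sum_{j\le j_+}\pi_{0,j}\ge\mathbb P(\mathcal E_0\ge e^{-\sqrt s})$. So the indices $j_-<j\le j_+$ have total weight at least $1/2$.

For these indices and $r=as+B\sqrt s$, we have $f_j\ge e^{-(1-\theta+2\lambda)B\sqrt s}$. Use $G=\mathbb E_\lambda\Phi_0$ and $1-\theta\le\lambda\nu/\mu$. ∎

For fixed $\lambda>0$, we always have $\mathbb E_\lambda L^2<\infty$. Lemmas 4 and 3(b) then show that $(s_n,as_n)$ is $\lambda$-regular whenever $s_n\to\infty$.

## 4. Random volumes and localisation

**Lemma 5.** *Let $q_n=(s_n,\rho_n)$ be $\lambda$-regular.*

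*(a) For large $n$, $\mathbb EZ(e^{s_n},\rho_n)^2\le CF(q_n)^2$, where $C$ does not depend on the sequence.*

*(b) If $s_n=\log n$, then for every word $w$,*
$$\frac{\#\{v\in\tau_n:v\succeq w,\ R_v\le\rho_n\}}{F(q_n)}\to W_\lambda[w]\quad\text{in probability}.$$

*Proof.* Write $Z=Z(e^{s_n},\rho_n)$, and let $Z_u$ count those of its vertices that lie in the subtree at $u$.

(a) Sort pairs of vertices by their last common ancestor. This gives
$$Z^2\le2\big(\operatorname{height}(\tau(e^{s_n}))+1\big)Z+\sum_u\sum_{i\ne j}Z_{ui}Z_{uj}.$$
Choose $\theta_0$ with $\max(\theta_*,\theta/2)<\theta_0<\theta$. Lemma 3(a), together with monotonicity in $r$ when $\lambda=0$, gives
$$F(q_n-\zeta_u)\le CF(q_n)M_u^{\theta_0}e^{-\lambda R_u/2}.$$
By (6), the double sum therefore has expectation at most
$$CF(q_n)^2\;\mathbb E\Big(\sum_iY_i^{\theta_0}\Big)^2\sum_{h\ge0}\big(\psi(2\theta_0)\phi(\lambda)\big)^h\le CF(q_n)^2.$$
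By (3), the height has $L^2$ norm $O(s_n)$. Thus $\|Z\|_2^2\le Cs_n\|Z\|_2+CF(q_n)^2$. Regularity forces $\rho_n\ge0$, so $F(q_n)\ge e^{\theta s_n-o(s_n)}\gg s_n$. This proves (a).

(b) For fixed $h$, formula (1) and Lemma 1 give
$$\mathbb E\sum_{|u|=h}\Big|\frac{F(q_n-\zeta_u)}{F(q_n)}-A_u\Big|=\mathbb E_\lambda\Big|\frac{G(q_n-\zeta_h)}{G(q_n)}-1\Big|\to0.$$
By (6) and the monotonicity of $e^{-s}F$, the ratio $\mathbb E[Z_u\mid\mathcal F_h]/F(q_n-\zeta_u)$ lies between $1-T_{u^-}/n$ and $1$. Hence $\mathbb E[Z_u\mid\mathcal F_h]/F(q_n)\to A_u$ in probability.

Given $\mathcal F_h$, the $Z_u$ with $|u|=h$ are independent. By (6), Lemma 3(b) and part (a), each a.s. satisfies $\operatorname{Var}(Z_u\mid\mathcal F_h)\le C\,\mathbb E[Z_u\mid\mathcal F_h]^2$ for large $n$. For a finite set $\mathcal A$ of generation-$h$ descendants of $w$, conditional Chebyshev gives
$$\limsup_n\mathbb P\Big(\frac{Z_w}{F(q_n)}<\sum_{u\in\mathcal A}A_u-\delta\Big)\le C\delta^{-2}\chi^h.$$
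Let $\mathcal A$ exhaust these descendants, and then let $h\to\infty$. We get $(W_\lambda[w]-Z_w/F(q_n))_+\to0$ in probability.

For $w=\varnothing$ both terms have mean one, so $Z/F(q_n)\to W$ in $L^1$. The upper bound for general $w$ follows by subtracting the lower bounds for finitely many other words of the same generation.

To pass to $\tau_n$, put $n^\pm=n\pm n^{2/3}$. Whp $\tau(n^-)\subseteq\tau_n\subseteq\tau(n^+)$. The monotonicity of $e^{-s}F$ gives $\mathbb E[Z(n^+,\rho_n)-Z(n^-,\rho_n)]\le2n^{-1/3}F(q_n)$. ∎

From now on
$$s=\log n,\qquad p=k/n,\qquad r_n=\min\{r:pF(s,r)\ge1\},\qquad H_n(x)=pF(s,r_n+x).$$
The definitions give
$$pF(s,r)=\exp\big(\log k-sI(\lambda)+\lambda(r-as)\big)\,G_\lambda(s,r).\tag{12}$$

List the sources as $U_{(1)},U_{(2)},\dots$ in order of their distances $D_1\le D_2\le\cdots$ from the root. For $v\in\tau_n$, let $U(v)$ be the source that owns $v$, and put $\hat v=v\wedge U(v)$. Since
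$$d(v,U)=R_v+R_U-2R_{v\wedge U},\tag{13}$$
we have
$$R_{U(v)}-2R_{\hat v}\le D_1.\tag{14}$$

Suppose that $(s,\rho_n)$ is $\lambda$-regular and $pF(s,\rho_n)=O(1)$. Call $u$ **active** if some source $U\succeq u$ has $R_U-2R_u\le\rho_n$, that is, $d(u,U)\le\rho_n+R_u$. If $D_1\le\rho_n$, then every $\hat v$ is active by (14).

Let $\Omega_n$ be the event that $\tau_n\subseteq\tau(2n)$ and $\tau_n$ has height at most $Cs$. For large $C$ it holds whp. On $\Omega_n$ we have $N_u\le|\tau^u(2nM_u)|$. Also, given everything but the sources, $u$ is active with probability at most $pZ^u(2nM_u,\rho_n+R_u)$.

Fix $\varepsilon\in(0,1)$ and put $e_u=\exp(-(\theta-\varepsilon)S_u+(\lambda+\varepsilon)R_u)$. By Lemma 3(a), for large $n$ and all $u$,
$$\mathbb P(u\text{ active},\,\Omega_n\mid\mathcal F_{|u|})\le pF(s+\log2-S_u,\rho_n+R_u)\le Ce_u.\tag{15}$$
In the same way, (8) gives $\mathbb E[N_u;\,u\text{ active},\Omega_n\mid\mathcal F_{|u|}]\le2nM_u(Ce_u+p)$. Let $\mathcal T$ be a set of words defined by a condition on $(|u|,\zeta_u)$. Summing over the generations up to $Cs$ gives
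$$\mathbb E\Big[\sum_{u\in\mathcal T\text{ active}}N_u;\ \Omega_n\Big]\le Cn\,\mathbb E\sum_{u\in\mathcal T}M_ue_u+Cks.\tag{16}$$

**Lemma 6.** *In this setting, suppose $\lambda<\lambda_c$ and $ks=o(n)$. Let $v$ be a uniform vertex of $\tau_n$, chosen independently of the sources. Then $(R_{U(v)}-D_1)\mathbf 1\{D_1\le\rho_n\}$ is tight.*

*Proof.* Call $u$ typical if $\big|\zeta_u-|u|(\mu,\nu)\big|\le\delta|u|$. Since $\theta\mu>\lambda\nu$, we can choose $\delta$ and $\varepsilon$ so small that $e_u\le e^{-c|u|}$ for typical $u$.

The vertex $v$ lies on a uniformly chosen one of the $n$ rays, and the values of $\zeta$ along that ray form a $\mathbb P_0$-walk. Apply (16) to the typical words of generation at least $h$. This gives
$$\mathbb P(D_1\le\rho_n,\ |\hat v|\ge h)\le\mathbb P_0\big(\exists j\ge h:|\zeta_j-j(\mu,\nu)|>\delta j\big)+C\sum_{j\ge h}e^{-cj}+o(1).$$
The first two terms tend to zero as $h\to\infty$, by the strong law of large numbers. So on $\{D_1\le\rho_n\}$ the generation $|\hat v|$ is tight, and hence so is $R_{\hat v}$. Conclude by (14). ∎

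## 5. Subpolynomially many sources

### 5.1 Proof of Theorem 1(1)

Passing to a subsequence, assume that $k$ is constant or tends to infinity. For $0<y<\lim k$, let $\rho_n(y)=\min\{r:pF(s,r)\ge y\}$, and put $\rho_n(0)=-\infty$.

We have $G_0(s,\rho_n(y))\ge y/k$, so $(s,\rho_n(y))$ is $0$-regular. By Lemma 3(c) and minimality, $pF(s,\rho_n(y)+x)\to y$ for each fixed $x$. In particular, $\rho_n(y')-\rho_n(y)\to\infty$ whenever $y<y'$.

By Lemma 5(b), given the weighted tree, each source lies within distance $\rho_n(y)$ of the root with probability $(y+o_{\mathbb P}(1))/k$. Therefore $\lim_n\mathbb P(D_1\le\rho_n(y))$ tends to one as $y\uparrow\lim k$.

For small $\delta$, consider the intervals $(\rho_n(i\delta),\rho_n((i+2)\delta)]$ with $0\le i\le y/\delta$. The probability that one of them contains the root distances of two sources is at most $2\delta^2(y/\delta+1)+o(1)$. It follows that $D_2-D_1\to\infty$ in probability.

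Lemma 6 now shows that a uniform vertex belongs whp to the cell of $U_{(1)}$. ∎

### 5.2 Proof of Theorem 2

Put $K=\log k$, and define $\lambda_n\to0$ by $I(\lambda_n)=K/s$. By (2),
$$\lambda_n^2\sim\frac{2K}{\theta''(0)\,s},\qquad \theta''(0)=\frac1\mu\Big(\operatorname{Var}L+\frac{\nu^2\sigma^2}{\mu^2}\Big).\tag{17}$$

**Step 1: $H_n(x/\lambda_n)\to e^x$ for every $x\in\mathbb R$.**

Write $G_n=G_{\lambda_n}$. Fix $x$ and $\delta\in(0,1)$. Take $z=(0,x/\lambda_n)$, $h=\lceil\lambda_n^{-2}\rceil$ and $h'=h+\lfloor t/\lambda_n\rfloor$, with $t\in\mathbb R$ to be chosen. Under $\mathbb P_{\lambda_n}$, Lyapunov's central limit theorem gives
$$\lambda_n(z+\zeta_h-\zeta'_{h'})\Rightarrow(0,x)-t(\mu,\nu)+\mathcal N,$$
where $\mathcal N$ is centred Gaussian with covariance $2\operatorname{diag}(\sigma^2,\operatorname{Var}L)$.

If $\sigma>0$, choose $t$ with $x-t\nu=-\delta/2$. Otherwise $\operatorname{Var}L>0$, and we choose $t=-\delta/(2\mu)$. In both cases the limit lies in the interior of $Q_\delta$ with positive probability. Since $s/h\asymp K$, Lemma 2 with $b=\delta/\lambda_n$ gives, for large $n$ and all $r$,
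$$G_n(s,r+x/\lambda_n)\le(1+\delta)e^{c_0\delta}\big(G_n(s,r)+k^{-c}\big),\qquad c=c(x,\delta)>0.\tag{18}$$

Let $r^0=a(\lambda_n)s+B\sqrt s$, with $B$ from Lemma 4. That lemma gives $G_n(s,r^0)\ge e^{-C\sqrt K}$. Iterating (18) with $x=-1$ and small $\delta$ gives
$$G_n(s,r^0+j/\lambda_n)\ge2^{-j}e^{-C\sqrt K}-2k^{-c}.$$
Take $j=\lceil C'\sqrt K\rceil$ with $C'$ large. Then (12) shows that $pF(s,r^0+j/\lambda_n)\to\infty$. Hence $\lambda_n(r_n-a(\lambda_n)s)\le C\sqrt K$. Since $pF(s,r_n)\ge1$, (12) now gives $G_n(s,r_n)\ge e^{-C\sqrt K}=k^{-o(1)}$.

The error term in (18) is therefore negligible compared with $G_n(s,r_n)$. Using (18) with $x$ and with $-x$, we get $H_n(x/\lambda_n)/H_n(0)\to e^x$. Finally $H_n(0)\to1$, because $H_n(-\delta/\lambda_n)<1\le H_n(0)$ for every $\delta>0$.

**Step 2: the nearest sources.**

By Step 1, $(s,r_n+x/\lambda_n)$ is $0$-regular. By Lemma 5(b), the conditional mean number of sources $U\succeq u$ with $\lambda_n(R_U-r_n)\le x$ tends to $M_ue^x$ in probability. The Poisson limit theorem gives
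$$\big(U_{(j)},\lambda_n(D_j-r_n)\big)_{j\ge1}\Rightarrow(\xi_j,\log\Gamma_j)_{j\ge1}.\tag{19}$$
Here the $\xi_j$ are independent rays of law $M$, given $M$, and words converge when each prefix stabilises.

Since $M$ has no atoms, the generation and root distance of $U_{(i)}\wedge U_{(j)}$ are tight for $i\ne j$. Also $\lambda_nr_n\to\infty$, by Step 1 and because $F(s,r)=0$ for $r<0$.

**Step 3: active vertices are typical.**

Fix $j\ge2$ and put $\rho_n=r_n+x/\lambda_n$. We work on the event $\{D_j\le\rho_n\}$, whose limiting probability is close to one for large $x$. We use (15) and (16) with $\lambda=0$, so that $e_u=M_ue^{\varepsilon|\zeta_u|}$. Let
$$\mathcal T=\big\{u:\big|\zeta_u-|u|(\mu,\nu)\big|\le\delta(|u|+1/\lambda_n)\big\}.$$
By (15), (1), Cauchy–Schwarz and Chernoff's inequality, the expected number of active vertices outside $\mathcal T$, on $\Omega_n$, is at most
$$C\sum_{i\ge0}\big(\mathbb E_0e^{2\varepsilon(X+L)}\big)^{i/2}e^{-c(i+1/\lambda_n)},\qquad c=c(\delta)>0.$$
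For sufficiently small $\varepsilon\le\delta$, this tends to zero. So whp every active vertex lies in $\mathcal T$.

**Step 4: cell sizes.**

Let $\Sigma_j$ be the total size of the cells of $U_{(j)},\dots,U_{(k)}$, and put $\Delta_j=\lambda_n(D_j-D_1)/(2\nu)$. Fix $0<y<y'$ and let $h=\lceil(y+y')/(2\lambda_n)\rceil$. Take $\delta$ small in terms of $y$ and $y'$. The following two statements hold whp.

*If $\Delta_j>y'$, then $\Sigma_j\le ne^{-\mu y/\lambda_n}$.* By (14), every $v$ counted by $\Sigma_j$ has $R_{\hat v}>\nu y'/\lambda_n$. The vertex $\hat v$ is active, so it lies in $\mathcal T$ and has generation at least $h$. By (16), the total size of the subtrees at such vertices has expectation on $\Omega_n$ at most
$$Cn\,e^{-\mu h+C\delta(h+1/\lambda_n)}+Cks=o\big(ne^{-\mu y/\lambda_n}\big).$$
Here we used $k=n^{o(1)}$ and $1/\lambda_n=O(\sqrt s)$. Markov's inequality gives the claim.

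*If $\Delta_j<y$, then $\Sigma_j\ge ne^{-\mu y'/\lambda_n}$.* The source $U_{(j)}$ and all its ancestors are active, so they lie in $\mathcal T$. Since $\lambda_nD_j\to\infty$, the ancestor $u=U_{(j)}|_h$ exists. It satisfies $2R_u-(D_j-D_1)\ge c/\lambda_n$. By Step 2 and (13), every $v\succeq u$ is strictly closer to $U_{(j)}$ than to $U_{(1)},\dots,U_{(j-1)}$. By (5),
$$\Sigma_j\ge N_u\ge nM_u/2\ge ne^{-\mu y'/\lambda_n}.$$

By (19), the $\Delta_j$ converge jointly to $\log(\Gamma_j/\Gamma_1)/(2\nu)\in(0,\infty)$. Applying the two statements on a fine finite grid gives
$$\lambda_n\log(\Sigma_j/n)+\mu\Delta_j\to0\quad\text{in probability}.$$
The limits of the $\Delta_j$ are strictly increasing in $j$, and $\Sigma_1=n$. So $\Sigma_{j+1}/\Sigma_j\to0$ in probability for every $j\ge1$, and hence $V_j/\Sigma_j\to1$. The theorem follows from (17), since $\kappa=\frac{\mu}{2\nu}\sqrt{\theta''(0)/2}$. ∎

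### 5.3 Polynomial moments do not suffice in Theorem 2

Suppose $\mathbb P(L>x)=x^{-\alpha+o(1)}$ for some $\alpha>1$, however large, and take $k=\lceil s^{4\alpha}\rceil$.

By the law of large numbers, whp at least half the mass of generation $\lfloor2\alpha(\log s)/\mu\rfloor$ is carried by words with $M_u=s^{-2\alpha+o(1)}$. There are $s^{2\alpha+o(1)}$ such words, so whp one of them has $L_u>s^{3/2}$. Let $u$ be the first. By (5), whp its subtree contains a source.

By (3) and $\nu<\infty$, the first source in that subtree is at distance $O_{\mathbb P}(s)$ from $u$, and also $D_1=O_{\mathbb P}(s)$. So $U_{(1)}$, which owns the largest cell by Section 5.1, owns no descendant of $u$. Hence
$$V_2\ge N_u/k=ns^{-6\alpha+o(1)}\quad\text{whp},$$
and $\sqrt{\log k/\log n}\,\log(V_2/n)\to0$ in probability.

## 6. The range $0<\beta\le\beta_c$

Let $\lambda\in(0,\lambda_c]$ satisfy $I(\lambda)=\beta$.

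### 6.1 The limiting point process

The sequence $(s,as)$ is $\lambda$-regular. For $0\le x_n=o(s)$, Lemma 3(b) and (12) give
$$pF(s,as+x_n)\ge e^{\lambda x_n/2-o(s)},$$
where the $o(s)$ term does not depend on $x_n$. Choosing $x_n$ to dominate that term shows that $r_n\le as+o(s)$. Since $pF(s,r_n)\ge1$, (12) shows that $(s,r_n)$ is $\lambda$-regular.

We have $H_n(-\delta)<1\le H_n(0)$ for all $\delta>0$. By Lemma 3(a,b) and Helly's theorem, every subsequence has a further subsequence along which $H_n$ converges, at continuity points, to a nondecreasing right-continuous function $H$ with
$$C^{-1}e^{\lambda x}\le H(x)\le Ce^{\lambda x}.\tag{20}$$

Lemma 3(c) identifies $H$ in the two cases of Theorem 3. If $\mathbb G=\mathbb R^2$, then $H(x)=e^{\lambda x}$. If $\mathbb G=\mathbb R\times\mathbb Z$, then $r_n$ is an integer and
$$H_n(x)\sim c_ne^{\lambda\lfloor x\rfloor},\qquad\text{where }c_n:=H_n(0)\in[1,e^\lambda+o(1)].$$

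It suffices to argue along such a subsequence. By Lemma 5(b), after a further extraction, a.s.
$$p\,\#\{v\in\tau_n:v\succeq u,\ R_v\le r_n+x\}\to W_\lambda[u]H(x)$$
for every $u$ and every $x$ in a countable dense set of continuity points.

Condition on the environment and the trees. By the Poisson limit theorem, the points $(U_i,R_{U_i}-r_n,i/k)$ converge in law to the Poisson process $(\xi_j,x_j,t_j)_j$ of Section 1.3. The convergence holds on each set where the second coordinate is at most a given continuity point of $H$. Order the limit points so that $x_1\le x_2\le\cdots$. There are infinitely many of them, and $x_j\to\infty$.

Since $N_u/n\to M_u$, an independent uniform vertex $v_n$ converges in law to a ray $\eta$ of law $M$. Given the environment, $\eta$ is independent of the Poisson process.

By Skorokhod's theorem we may assume that $v_n\to\eta$ a.s. We may also assume that the sources are labelled $U_n^1,U_n^2,\dots$ so that, a.s.:

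* for each $j$, the point of $U_n^j$ converges to $(\xi_j,x_j,t_j)$;
* for each $x$, the labels of the sources with $R_U\le r_n+x$ stay bounded as $n\to\infty$.

The rays $\eta,\xi_1,\xi_2,\dots$ are a.s. distinct, because $M$ and $W_\lambda$ have no atoms. By (13),
$$d(v_n,U_n^j)-R_{v_n}-r_n\to x_j-2R_{\eta\wedge\xi_j}\quad\text{a.s.}\tag{21}$$
Let $J_n$ be the label of the source that owns $v_n$, and let $P_{n,j}$ be the size of the cell of $U_n^j$ divided by $n$.

### 6.2 Proof of Theorem 1(2)

Here $\lambda<\lambda_c$. Lemma 6, with $\rho_n=r_n+x$ and $x$ large, shows that $R_{U(v_n)}-r_n$ is tight. Hence $J_n$ is tight. Since $\mathbb E\sum_{j>i}P_{n,j}=\mathbb P(J_n>i)$, the vectors $(P_{n,j})_j$ are tight in $\ell^1$, and every limit has sum one.

Fix $i$. By (1), under $\mathbb P\otimes W_\lambda$ the values of $\zeta$ along a ray form a $\mathbb P_\lambda$-walk. So a.s. $R_u\to\infty$ along $\xi_{i+1}$. Choose a prefix $u$ of $\xi_{i+1}$ that is not a prefix of any of $\xi_1,\dots,\xi_i$ and satisfies
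$$x_{i+1}-2R_u<x_j-2R_{\xi_j\wedge\xi_{i+1}}\qquad(j\le i).$$
We have $M_u>0$, because $W_\lambda[u]>0$. By (13), for large $n$ every descendant of $u$ is strictly closer to $U_n^{i+1}$ than to $U_n^1,\dots,U_n^i$. Therefore
$$\limsup_n\sum_{j\le i}P_{n,j}\le1-M_u<1\quad\text{a.s.}$$

In every limit, the total sum is thus one while all finite partial sums are a.s. less than one. So infinitely many coordinates are positive. Decreasing rearrangement is continuous on nonnegative sequences in $\ell^1$, which completes the proof. ∎

### 6.3 Proof of Theorem 3

Let $J^{(i)}$ be the index $j\le i$ that minimises $x_j-2R_{\eta\wedge\xi_j}$, with ties broken by $t_j$. Let $J_n^{(i)}$ be the label of the source that $v_n$ prefers among $U_n^1,\dots,U_n^i$.

If $\mathbb G=\mathbb R^2$, the limits in (21) are a.s. distinct, because $dH$ has a density. If $\mathbb G=\mathbb R\times\mathbb Z$, both sides of (21) are integers and so are eventually equal, and the marks $t_j$ are a.s. distinct. In both cases, a.s. $J_n^{(i)}=J^{(i)}$ for large $n$.

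It follows that, for $i'\ge i$,
$$\mathbb P(J^{(i')}>i)\le\limsup_n\mathbb P(J_n>i).$$
The sequence $J^{(i')}$ is nondecreasing and $J_n$ is tight. So $J^{(i')}$ is a.s. eventually equal to some finite $J$. Moreover $\eta\in\mathcal C_J$ and $\mathbb P(J_n\ne J)\to0$. Conditioning on everything except $(v_n)$ and $\eta$ gives
$$\mathbb E\sum_j|P_{n,j}-M(\mathcal C_j)|\le2\,\mathbb P(J_n\ne J)\to0.$$
The law of the limit depends on the subsequence only through $H$. This proves the theorem. ∎

### 6.4 Proof of Theorem 1(3)

The vertices $v$ of a single cell with $|\hat v|\ge h$ all have the same generation-$h$ ancestor. Hence
$$V_1\le\#\{v\in\tau_n:|\hat v|<h\}+\max_{|u|=h}N_u.\tag{22}$$
By (4), it suffices to prove that $|\hat v_n|\to\infty$ in probability.

Here $\lambda=\lambda_c$. Averaged over the environment, $\lambda R_{\eta|_h}-\theta S_{\eta|_h}$ is a centred random walk. It is nondegenerate by (H1), so it is a.s. unbounded above. Let $u$ be the first prefix of $\eta$ at which it exceeds a given level $B$. By the branching property, $W^u$ has the law of $W$.

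Fix $y$. Given the environment and $\eta$, the number of $j$ with $\xi_j\succeq u$ and $x_j\le2R_u-y$ is Poisson. By (20), its mean is
$$A_uW^uH(2R_u-y)\ge C^{-1}e^{B-\lambda y}W^u.$$
Every such $j$ has $x_j-2R_{\eta\wedge\xi_j}\le-y$. Since $W>0$ a.s., letting $B\to\infty$ and then $y\to\infty$ gives
$$\inf_j\,(x_j-2R_{\eta\wedge\xi_j})=-\infty\quad\text{a.s.}$$

By (13) and (21), $R_{U(v_n)}-r_n-2R_{\hat v_n}\to-\infty$. On the other hand, $R_{U(v_n)}-r_n\ge D_1-r_n\to x_1$. So $R_{\hat v_n}\to\infty$. Since $v_n\to\eta$, this forces $|\hat v_n|\to\infty$. ∎

## 7. Proof of Theorem 1(4)

Let $\beta>\beta_c$, and write $\lambda=\lambda_c$, $\theta=\theta(\lambda_c)$ and $a=a(\lambda_c)$. The function
$$g(t)=\frac{1-\beta-\theta(t)}{t}$$
has derivative $(\beta-I(t))/t^2$, which is positive at $\lambda_c$. Choose $t\in(\lambda_c,\lambda_1]$ and $g_0$ with $g(\lambda_c)<g_0<g(t)$.

For small $\delta>0$, put
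$$\alpha=\frac{1-\beta}{1-\beta_c}+\delta\in(0,1),\qquad j_0=\lfloor\delta s\rfloor,\qquad j_2=\Big\lfloor\frac{(1-\alpha-2\delta)s}{\mu}\Big\rfloor,\qquad j_1=j_2-j_0.$$
We have $\nu/\mu=\theta/\lambda$ and $\theta+\lambda a=1-\beta_c$. Hence $a\alpha s-(\nu-\delta)(j_1-j_0)=(g(\lambda_c)+O(\delta))s+O(1)$. So for small $\delta$, any constant $C_1$ and all large $n$, we have $j_1>j_0$ and
$$a\alpha s+C_1<(\nu-\delta)(j_1-j_0)+g_0s.\tag{23}$$

**Step 1: whp no $u$ with $|u|<j_0$ has a source in its subtree within distance $g_0s$.**

By (6) and $G_t\le C$, the expected number of such $u$ on $\Omega_n$ is at most
$$p\,\mathbb E\sum_{|u|<j_0}F(s+\log2-S_u,g_0s)\le Cp\,e^{\theta(t)s+tg_0s}\sum_{j<j_0}\psi(\theta(t))^j=n^{-t(g(t)-g_0)+O(\delta)+o(1)}.$$
This tends to zero if $\delta$ is small. Fix such a $\delta$.

**Step 2: most vertices have a deeper ancestor close to a source.**

Put $\delta'=\delta(1-\beta_c)/2$. The sequence $(\alpha s,a\alpha s)$ is $\lambda$-regular, so $F(\alpha s,a\alpha s)=n^{1-\beta+2\delta'+o(1)}$. By Lemma 5(a) and the Paley–Zygmund inequality, for large $n$,
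$$\mathbb P\big(Z(n^\alpha,a\alpha s)\ge n^{1-\beta+\delta'}\big)\ge c.\tag{24}$$

Choose $C_1$ so that $\mathbb P(L\le C_1)>0$ and, with positive probability, $Y$ has two coordinates that are at least $1/C_1$. Call a vertex *rich* if it has at least $n^{1-\beta+\delta'}$ descendants in $\tau(n/2)$ within distance $a\alpha s+C_1$. Call a word $u$ of generation $j_2$ *good* if:

1. $M_u\ge n^{\alpha+\delta-1}$;
2. $R_{u|_{j_1}}-R_{u|_{j_0}}\ge(\nu-\delta)(j_1-j_0)$;
3. some ancestor $u|_j$ with $j_1\le j<j_2$ is rich.

Sample $u$ in generation $j_2$ with probability $M_u$, independently of the exponential clocks. Conditions 1 and 2 fail with probability at most $n^{-c}$, by Chernoff's inequality. For condition 2 this needs only $L>0$ and $\nu<\infty$. Given condition 1, Markov's inequality shows that $T_u>n/4$ with probability at most $4(j_2+1)n^{-\alpha-\delta}$.

For $j_1\le j<j_2$, let $E_j$ be the event that $u|_j$ has a child $w\ne u|_{j+1}$ with
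$$M_w\ge M_{u|_j}/C_1,\qquad L_w\le C_1,\qquad Z^w(n^\alpha,a\alpha s)\ge n^{1-\beta+\delta'}.$$
This event depends only on the split vector at $u|_j$, the choice of the next child, and the edges and subtrees of the other children. The data below the chosen child form an independent copy of the whole model. So the $E_j$ are independent, and (24) gives $\mathbb P(E_j)\ge c$. The probability that none occurs is at most $n^{-c}$.

Suppose that $E_j$ occurs, condition 1 holds and $T_u\le n/4$. Then $M_w(n/2-T_{w^-})\ge n^\alpha$, and (6) shows that $u|_j$ is rich. We conclude that
$$\mathbb E\sum_{|u|=j_2,\ u\text{ not good}}M_u\le n^{-c}.$$
By Markov's inequality and (5), whp all but $n^{1-c}$ vertices of $\tau_n$ descend from a good word.

Whp $\tau(n/2)\subseteq\tau_n$. On this event, the conditional probability that some rich vertex has no source within distance $a\alpha s+C_1$ is at most $n\exp(-kn^{-\beta+\delta'})$, which tends to zero.

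**Step 3: conclusion.**

Work on the events from Steps 1 and 2. Let $v$ descend from a good word, and let $w$ be the rich ancestor in condition 3. Then
$$d(v,U(v))\le d(v,w)+a\alpha s+C_1.$$
If $|\hat v|<j_0$, then condition 2 and Step 1 give
$$d(v,U(v))=d(v,w)+d(w,\hat v)+d(\hat v,U(v))\ge d(v,w)+(\nu-\delta)(j_1-j_0)+g_0s.$$
Together these contradict (23).

So whp at most $n^{1-c}$ vertices have $|\hat v|<j_0$. By (4), also $\max_{|u|=j_0}N_u\le n^{1-c}$ whp. Inequality (22) gives $V_1\le 2n^{1-c}$ whp, and decreasing $c$ completes the proof. ∎
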